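\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\vep}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\tX}{\widetilde X}
\newcommand{\mI}{{\bf I}}
\newcommand{\mJ}{{\bf J}}
\newcommand{\mS}{{\bf S}}
\newcommand{\mB}{{\bf B}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Ecal}{{\mathcal E}}

\title{Non-backtracking random walk on irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that non-backtracking random walk (NBW) on an irregular graph arises by
erasing the backtracks of an explicit reversible walk, and that the two walks run
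on the same clock. We deduce that they have the same continuous scaling limits
whenever the paths of degree-two vertices grow sublinearly; linear growth does not
suffice. This gives a quenched functional central limit theorem for NBW on the
infinite percolation cluster of $\Zd$, for all $d\ge2$ and $p>p_c$. We also answer
a question of Hermon on recurrence, and prove that on all finite graphs of minimal
degree at least three the two walks have the same total-variation mixing profile, up
to a square-root shift in time.
\end{abstract}

\section{Introduction}
A non-backtracking walk (NBW) on a graph moves at each step to a uniformly chosen
neighbor other than the one it came from, and turns around only at a leaf. Fitzner
and van der Hofstad \cite{FH} proved a functional central limit theorem (CLT) for
NBW on $\Zd$, with covariance matrix $\mI/(d-1)$. They diagonalize the transition
matrix in Fourier space, which requires translation invariance. We give a necessary
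and sufficient condition for such a limit theorem that requires no symmetry, no
regularity and no bound on the degrees.

The condition involves a reversible walk $W$, which we call the \emph{companion
walk}. When all degrees $m_x$ are at least three, we give the edge $xy$ the resistance
\begin{equation}\label{r-simple}
 r(xy)=1-\frac1{m_x}-\frac1{m_y},
\end{equation}
and let $W$ jump from $x$ to $y$ at rate $1/(m_xr(xy))$. A variant of this formula
covers vertices of degree one and two. Erasing the backtracks of $W$ produces exactly
NBW (Theorem \ref{thm-erase}). Our main result, Theorem \ref{thm-main}, says that NBW
has a continuous scaling limit if and only if $W$ has one, and that the limits are
then equal. Its only hypothesis is that the paths of degree-two vertices within
distance $R$ of the starting point have length $o(R)$, and this cannot be weakened to
$O(R)$. As a consequence, NBW satisfies a quenched functional CLT on the infinite
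percolation cluster throughout the supercritical phase (Theorem \ref{thm-perc}). The
theorem of \cite{FH} is the case $p=1$. The same coupling decides when NBW is
recurrent (Corollary \ref{cor-rec}) and determines its total-variation mixing on
finite graphs (Theorem \ref{thm-mix}).

On regular graphs it is well known that erasing the backtracks of simple random walk
(SRW) gives NBW, with i.i.d.\ time increments; see \cite{Her,JM}. Jung and Markowsky
\cite{JM} extend the erasure to biregular graphs, and explain why it gives the wrong
law on general graphs. The work closest to ours is that of Hermon \cite{Her}. He shows
that NBW becomes reversible under a random time change if the degrees are bounded and
every ball of some fixed radius contains a cycle, a condition used earlier in
\cite{OW}. He deduces that NBW and SRW are then recurrent together, and asks whether
it suffices to bound the degrees and the paths of degree-two vertices
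\cite[Question 1.11]{Her}. Subdivisions of regular and biregular graphs were settled
in \cite{JM}. We answer the question affirmatively, also for unbounded degrees.
Spectral relations between non-backtracking and vertex operators on irregular graphs
appear in \cite{Ana,Kem}. The quenched functional CLT for SRW on percolation clusters
is due to \cite{BB,MP,SS}. We apply its extension to ergodic conductances by Deuschel,
Nguyen and Slowik \cite{DNS} to $W$, and know of no earlier such theorem for NBW.

On finite regular graphs, the exponential mixing rates of NBW and SRW were compared in
\cite{ABLS}. The covering tree was used in \cite{LP,LS} to bound the total-variation
mixing time of SRW by that of NBW. We prove the converse bound, and extend both bounds
to irregular graphs with $W$ in place of SRW. For a comparison with SRW on irregular
random graphs, see \cite{BLP}.

Section \ref{sec-general} constructs the coupling and proves the limit theorems.
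Section \ref{sec-finite} treats finite graphs.

\section{Non-backtracking random walk on general graphs}\label{sec-general}

\subsection{The setting}\label{sec-setting}
Let $G$ be a connected, locally finite, simple graph, and let $m_x$ be the degree of
$x$. We call $x$ a \emph{branch vertex} if $m_x\ge3$. Throughout, we assume that $G$
has a branch vertex and no infinite path of vertices of degree two. A \emph{strand} is
a path, possibly closed, whose interior vertices have degree two and whose endpoints
do not. Each edge lies in exactly one strand. The \emph{length} of a strand is its
number of edges, doubled if one endpoint is a leaf. We write $\ell(xy)$ for the length
of the strand containing the edge $xy$, and set
\begin{equation}\label{r-def}
 r(xy)=\frac1{3\ell(xy)}+\Big(\frac13-\frac1{m_x}\Big)_+
       +\Big(\frac13-\frac1{m_y}\Big)_+,
 \qquad c(xy)=\frac1{r(xy)}.
\end{equation}
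Thus $1\le c(xy)\le3\ell(xy)$, and \eqref{r-def} reduces to \eqref{r-simple} when $x$
and $y$ are branch vertices.

The \emph{companion walk} $(W_t)_{t\ge0}$ jumps from $x$ to each neighbor $y$ at rate
$c(xy)/m_x$. It is reversible with respect to the measure $(m_x)$. On an $m$-regular
graph it is SRW run at rate $m/(m-2)$. We denote NBW by $(X_n)_{n\ge0}$. Unless stated
otherwise, both walks start at a branch vertex $o$, and the first step of $X$ is
uniform. Let $L(R)$ be the largest length of a strand that contains a vertex within
distance $R$ of $o$.

\paragraph{The covering tree.}
If $G$ has no leaves, put $G'=G$. Otherwise, form $G'$ from two copies of $G$ by
identifying the two copies of each leaf. Let $T$ be the universal covering tree of
$G'$, and let $\varphi\colon T\to G$ be the projection. We root $T$ at a preimage of
$o$, again called $o$, and write $|x|$ for the distance from $x\in T$ to the root. A
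vertex counts as one of its own ancestors.

The tree $T$ has no leaves. The map $\varphi$ preserves degrees, except that the
preimages of a leaf have degree two. It also preserves the lengths of strands, which
is the reason for the doubling above. Hence it preserves $r$, and it maps the NBW $\tX$
and the companion walk $\tW$ on $T$ to the corresponding walks on $G$. Every strand of
$T$ that meets $\{|x|\le R\}$ has length at most $L(R)$. We write $P_x$ and $E_x$ for
walks started at $x$, omit the subscript when $x=o$, and let $(\Fcal_t)$ be the
filtration of $\tW$.

\subsection{The Green's function}
The Green's function of $\tW$ can be written down explicitly. For each strand
$x_0,\dots,x_\ell$ of $T$, in each of its two orientations, define
\[
 q(x_0,x_1)=\frac1{m_{x_0}},\qquad
 q(x_j,x_{j+1})=\frac{\ell+j}{3\ell}\quad(0<j<\ell).
\]
Then $q(x,\cdot)$ is a probability distribution on the neighbors of $x$. It is bounded
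by $2/3$, and is uniform if $x$ is a branch vertex. For distinct neighbors $x,z$ of a
vertex $y$, the definitions give
\begin{equation}\label{q-id}
 r(yz)=1-q(y,z)-q(z,y),\qquad 1-q(y,z)=(m_y-1)\,q(y,x).
\end{equation}
By the second identity, $q(y,z)(1-q(y,z))$ does not depend on the neighbor $z$.

Let $Q_x$ denote the law of, and expectation for, the NBW $(Z_i)_{i\ge0}$ on $T$ with
$Z_0=x$ whose first step has distribution $q(x,\cdot)$. Put
$\theta_x(y)=Q_x(Z\text{ visits }y)$. For $y\ne x$, let $y^-$ be the neighbor of $y$ in
the direction of $x$. With $z$ any neighbor of $x$, define
\begin{equation}\label{g-def}
 g_x(x)=q(x,z)(1-q(x,z)),\qquad g_x(y)=\theta_x(y)\,q(y,y^-)\quad(y\ne x).
\end{equation}

\begin{theorem}[Backtrack erasure]\label{thm-erase}
Started at any $x\in T$, the walk $\tW$ does not explode and converges almost surely to
an end $\xi$ of $T$. Its expected total time at $y$ is $m_yg_x(y)$, and the ray from
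$x$ to $\xi$ has law $Q_x$. In particular, for $x=o$ this ray is an NBW.
\end{theorem}

The ray is what remains of the trajectory of $\tW$ after all backtracks are erased. The
proof uses the classical identification of harmonic measure on a tree with the unit
current flow; see \cite{LyP}.

\begin{proof}
Let $z\neq x$ and $y=z^-$. Then $g_x(y)=\theta_x(z)(1-q(y,z))$. For $y=x$ this is the
definition. For $y\ne x$ it follows from $\theta_x(z)=\theta_x(y)/(m_y-1)$ and
\eqref{q-id}. Subtracting $g_x(z)=\theta_x(z)q(z,y)$ and using \eqref{q-id} again gives
\begin{equation}\label{ohm}
 c(yz)\big(g_x(y)-g_x(z)\big)=\theta_x(z).
\end{equation}
Since $\theta_x(y)=\sum_{z\colon z^-=y}\theta_x(z)$, we obtain, for every $y\in T$,
\[
 \sum_{z\sim y}c(yz)\big(g_x(y)-g_x(z)\big)=\ind_{\{y=x\}}.
\]
If $k$ branch vertices lie strictly between $x$ and $y$, then $g_x(y)\le2^{-k}$. All
strands are finite, so $g_x$ vanishes at infinity. Apply Dynkin's formula at the exit
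time of a ball, and let the radius tend to infinity. This shows that the walk started
at $y$ spends expected time $m_xg_x(y)$ at $x$ during its lifetime. By reversibility,
the walk started at $x$ spends expected time $m_yg_x(y)$ at $y$.

Thus $\tW$ is transient, and converges to an end $\xi$. For $y=z^-$, the number of
jumps from $y$ to $z$ minus the number from $z$ to $y$ is the indicator that $z$ lies on
the ray from $x$ to $\xi$. Its expectation is the left-hand side of \eqref{ohm}. So the
ray visits each $z$ with probability $\theta_x(z)$, which identifies its law as $Q_x$.

Finally, let $\zeta$ be the lifetime. Started at a branch vertex $y$, the walk spends
at $y$ a total time that is exponential with mean $m_yg_y(y)=1-1/m_y\ge2/3$. Hence
$E_y[e^{-\zeta}]\le3/5$. The successive arrival times $H_k$ at branch vertices increase
to $\zeta$, so
$E_x[e^{-\zeta}]\le\frac35E_x[e^{-H_k}]\to\frac35E_x[e^{-\zeta}]$. Therefore
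$\zeta=\infty$ almost surely.
\end{proof}

From now on the walks are coupled: $\tX$ is the ray from $o$ to the limit $\xi$ of
$\tW$, and $X=\varphi(\tX)$, $W=\varphi(\tW)$. Our first application answers
\cite[Question 1.11]{Her}. Let $G_b$ be the multigraph whose vertices are the branch
vertices of $G$ and whose edges are the strands that do not end in a leaf.

\begin{corollary}[Recurrence]\label{cor-rec}
If SRW on $G_b$ is recurrent, then NBW on $G$ almost surely visits every vertex
infinitely often. Otherwise it almost surely visits every vertex finitely often. This
holds for every starting point. If the strand lengths are bounded, then $G_b$ may be
replaced by $G$.
\end{corollary}

\begin{proof}
A strand joining branch vertices $x$ and $y$ has total resistance
$1-1/m_x-1/m_y\in[1/3,1)$. By the series law and Rayleigh monotonicity, $W$ is
recurrent if and only if SRW on $G_b$ is. If $\ell$ is bounded, then $1\le c\le3\ell$
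shows that this is also equivalent to recurrence of SRW on $G$.

If $W$ is transient, then so is $X$, because its trajectory is a subsequence of that of
$W$. This holds from every branch vertex and for every first step. It therefore holds
from every starting point.

Suppose that $W$ is recurrent. Since $m_yg_o(y)\le\theta_o(y)$ for
$y\in\varphi^{-1}(o)$, the expected number of visits of $X$ to $o$ is infinite. So the
Markov chain $(X_n,X_{n+1})$ on directed edges has a recurrent class $K$. This chain is
doubly stochastic, so counting measure on $K$ is subinvariant for its restriction to
$K$. A subinvariant measure of an irreducible recurrent chain is invariant. Hence $K$
contains all predecessors, as well as all successors, of its elements. Because
$m_y\ge3$, the predecessor and successor relations connect all $2m_y$ directed edges at
a branch vertex $y$. They also connect consecutive edges along a strand. As $G$ is
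connected, $K$ contains every directed edge.
\end{proof}

\subsection{The clock}
We next show that $\tW_t$ is close to $\tX_{\lfloor t\rfloor}$. For a ray $Z$ in $T$,
let $D$ be the number of its initial steps towards the root. Suppose that $\tW$ is at
$y$ at a stopping time. By the strong Markov property and Theorem \ref{thm-erase}, the
ray from $y$ to $\xi$ has conditional law $Q_y$. For this ray, $D$ is the distance from
$y$ to the ray $\tX$.

\begin{lemma}[Distance to the ray]\label{lem-ray}
Let $|y|\le R$ and $L=L(R)$. Then, for all integers $j\ge0$,
\begin{equation}\label{D-bd}
 Q_y(D>jL)\le2^{-j},\qquad Q_y[D]\le2L.
\end{equation}
Moreover, for every set $U$ of vertices of $T$,
\begin{equation}\label{dom}
 P(\tW\text{ visits }U)\le3P(\tX\text{ visits }U).
\end{equation}
\end{lemma}

\begin{lemma}[Unit speed]\label{lem-clock}
For all integers $n,h\ge1$,
\[
 P\Big(\big||\tW_t|-t\big|\ge h\text{ for some }t\le n\Big)
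 \le164\,\frac{(n+h)L(n+h)}{h^2}.
\]
\end{lemma}

No homogeneity of the graph is assumed in Lemma \ref{lem-clock}. The speed equals one
because of an exact cancellation on each strand, which \eqref{r-def} is designed to
produce.

\begin{proof}[Proof of Lemma \ref{lem-ray}]
Any $L$ consecutive vertices on the path from $y$ to $o$ include a branch vertex. So
$D>jL$ requires $Z$ to choose the parent at $j$ branch vertices after time zero. Each
such choice has conditional probability at most $1/2$. This gives the first bound in
\eqref{D-bd}, and summation gives the second. Since $q\le2/3$, we have
$Q_y(D=0)\ge1/3$ for all $y$. Applying this at the first visit of $\tW$ to $U$ proves
\eqref{dom}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-clock}]
Put $R=n+h$ and $L=L(R)$. We may assume that $h\ge12L$, since otherwise the bound
exceeds one. By Theorem \ref{thm-erase} and \eqref{g-def}, for $F\ge0$,
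\begin{equation}\label{occ}
 E_x\Big[\int_0^\infty F(\tW_t)\,dt\Big]=Q_x\Big[\sum_{i\ge0}w_iF(Z_i)\Big],
\end{equation}
where $w_0=m_xg_x(x)\in[0,1]$ and $w_i=m_{Z_i}q(Z_i,Z_{i-1})$ for $i\ge1$. For $i\ge1$,
we have $w_i=1$ if $Z_i$ is a branch vertex. If $Z_i$ is the $j$th interior vertex of a
strand of length $\ell$, counted in the direction of travel, then
\[
 w_i=1+\frac{\ell-2j}{3\ell}.
\]
These deviations from one are at most $1/3$ in size and sum to zero over $0<j<\ell$.
An interval $I$ of indices covers at most two strands incompletely. Hence, if
$|Z_i|\le R$ for all $i\in I$, then
\begin{equation}\label{w-sum}
 \Big|\sum_{i\in I}(w_i-1)\Big|\le1+\frac{2L}3\le2L.
\end{equation}

Let $\Theta$ be the total time that $\tW$ spends in $\{|y|<R\}$, and put
$u(x)=E_x[\Theta]$. For $|x|\le R$, the indices $i$ with $|Z_i|<R$ form an interval
whose size lies between $R-|x|$ and $R-|x|+2D$. So \eqref{D-bd}, \eqref{occ} and
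\eqref{w-sum} give
\begin{equation}\label{u-bd}
 \big|u(x)-(R-|x|)\big|\le6L\qquad(|x|\le R).
\end{equation}
Under $Q_o$ we have $|Z_i|=i$. By the Markov property, \eqref{occ}--\eqref{u-bd} and
$w_i\le2$,
\[
 E[\Theta^2]=2Q_o\Big[\sum_{i<R}w_iu(Z_i)\Big]
 \le2Q_o\Big[\sum_{j=1}^R\sum_{i<j}w_i\Big]+24LR\le R^2+29LR.
\]
Together with $E[\Theta]\ge R-6L$, this yields $E[(\Theta-R)^2]\le41LR$.

Consider the martingale $M_t=E[\Theta-R\mid\Fcal_t]$, and let $H$ be the first time
that $|\tW_t|=R$. For $t\le H$ we have $M_t=t+u(\tW_t)-R$, which is within $6L\le h/2$
of $t-|\tW_t|$. If the deviation in the lemma occurs at some $t\le n$, then it occurs
at some $t\le H$, because $H\le n$ implies $|\tW_H|-H\ge h$. In that case
$\sup_t|M_t|\ge h/2$. By Doob's inequality, this has probability at most $164LR/h^2$.
\end{proof}

\subsection{Functional limit theorem}
We allow the graph to vary with the scaling parameter. Let $(G_n,o_n)$ be rooted graphs
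as in Section \ref{sec-setting}, with strand functions $L_n$. Let $\Phi_n$ be arbitrary
maps from the vertices of $G_n$ to a separable metric space $({\mathcal S},\rho)$. For
the walks on $G_n$, define
\[
 X^{(n)}(t)=\Phi_n(X_{\lfloor nt\rfloor}),\qquad W^{(n)}(t)=\Phi_n(W_{nt}).
\]
Weak convergence refers to the Skorokhod space $D([0,\infty),{\mathcal S})$.

\begin{theorem}[Equality of scaling limits]\label{thm-main}
Assume that $L_n(Kn)=o(n)$ for every $K$, and let $Y$ be an ${\mathcal S}$-valued
process with continuous paths. Then $X^{(n)}$ converges weakly to $Y$ if and only if
$W^{(n)}$ converges weakly to $Y$.
\end{theorem}

For a fixed graph the hypothesis reads $L(R)=o(R)$. It holds automatically when no
vertex has degree two. For $G_n=\Zd$ and $\Phi_n(x)=x/\sqrt n$, the walk $W$ is SRW at
rate $d/(d-1)$, and Donsker's theorem gives the covariance $\mI/(d-1)$ found in
\cite{FH}. The factor $m/(m-2)$ found there for other bond sets arises in the same way.

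\begin{proof}
Fix an integer $K\ge1$. It suffices to show that, if either sequence converges weakly
to $Y$, then
\begin{equation}\label{close}
 \sup_{t\le K}\rho\big(X^{(n)}(t),W^{(n)}(t)\big)\longrightarrow0
 \quad\text{in probability}.
\end{equation}
We use the following consequence of convergence to a continuous limit: on a compact
time interval, the largest oscillation over windows of length $o(1)$ tends to zero in
probability.

Put $N=(K+1)n$, $L=L_n(2N)$ and $h=\lceil n^{2/3}L^{1/3}\rceil$. Then $h/n$, $nL/h^2$
and $L/h$ all tend to zero. We take $n$ so large that $2h\le n$. Let $\Ecal_n$ be the
event that $\big||\tW_t|-t\big|<h$ for all $t\le N$, and that $\tW_N$ is within
distance $h$ of the ray $\tX$. By Lemma \ref{lem-clock}, and by \eqref{D-bd} applied at
time $N$,
\[
 P(\Ecal_n^c)\le\frac{328NL}{h^2}+\frac{2L}h\longrightarrow0.
\]
On $\Ecal_n$, the vertex $\tX_k$ is an ancestor of $\tW_N$ for every $k\le N-2h$.

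Suppose first that $W^{(n)}$ converges. On $\Ecal_n$, for each $k\le Kn$, the walk
$\tW$ must pass through $\tX_k$ at some time $s\le N$. Then $X_k=W_s$ and $|s-k|<h$. So
the supremum in \eqref{close} is at most the largest oscillation of $W^{(n)}$ over
windows of length $(h+1)/n$ in $[0,K+1]$. This proves \eqref{close}.

Suppose next that $X^{(n)}$ converges. We now have to control the erased parts of the
trajectory. For $t\le Kn$, put $k(t)=(\lfloor t\rfloor-2h)_+$. On $\Ecal_n$, the walk
$\tW$ does not go below level $k(t)$ during $[t,N]$, so its ancestor at that level does
not change. Hence $\tX_{k(t)}$ is a common ancestor of $\tW_t$ and
$\tX_{\lfloor t\rfloor}$. It is at distance at most $3h$ from each of them.

Fix $\eta>0$. Let $U_n$ be the set of $y\in T$ with $|y|\le N$ that have an ancestor
$x$ with
\[
 |y|-|x|\le3h\qquad\text{and}\qquad
 \rho\big(\Phi_n(\varphi(x)),\Phi_n(\varphi(y))\big)>\eta.
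\]
Since $X^{(n)}$ has a continuous limit, $P(\tX\text{ visits }U_n)\to0$. By
\eqref{dom}, also $P(\tW\text{ visits }U_n)\to0$. If $\Ecal_n$ occurs and neither walk
visits $U_n$, then comparison with the common ancestor bounds the supremum in
\eqref{close} by $2\eta$.
\end{proof}

\paragraph{Sharpness of the hypothesis.}
In the rooted $3$-regular tree, replace each edge between generations $k$ and $k+1$ by
a path of $2^k$ edges, for all $k\ge0$. Then $L(R)\le R+1$. With $\Phi_n(x)=|x|/n$, we
have $X^{(n)}(t)\to t$. All strands have resistance $1/3$. So, after first reaching
generation $k+1$, the walk $W$ returns to generation $k$ before it reaches generation
$k+2$ with probability $1/3$. For $n=2^k$, the process $W^{(n)}$ then decreases by one
before it reaches the value four. Thus it does not converge to $t$, and $o(n)$ cannot
be replaced by $O(n)$ in Theorem \ref{thm-main}.

\subsection{Central limit theorem on percolation clusters}
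Let $\omega$ be Bernoulli bond percolation on $\Zd$ with parameter $p>p_c$. Write
${\mathbb P}_0$ and ${\mathbb E}_0$ for its law and expectation given that $0$ lies in
the infinite cluster, and $\tau_x$ for the shift by $x$. Degrees, neighbors and the
conductances \eqref{r-def} refer to the infinite cluster.

\begin{theorem}[Quenched functional CLT]\label{thm-perc}
Let $d\ge2$ and $p\in(p_c,1]$, and let $X$ be NBW on the infinite cluster started at
$0$. For ${\mathbb P}_0$-almost every $\omega$, the processes
$(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converge weakly to Brownian motion with
covariance matrix $\sigma^2\mI$, where
\begin{equation}\label{sigma}
 \sigma^2=\frac1{{\mathbb E}_0[m_0]}\inf_f{\mathbb E}_0\Big[\sum_{x\sim0}c(0x)
 \big(x_1+f(\tau_x\omega)-f(\omega)\big)^2\Big]\in(0,\infty)
\end{equation}
and the infimum is over bounded measurable $f$. If $\sigma^2_{\rm SRW}$ is the
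corresponding constant for SRW, then $\sigma^2\ge\frac d{d-1}\sigma^2_{\rm SRW}$, with
equality at $p=1$.
\end{theorem}

We use the following special case of \cite[Theorem 1.7, Example 1.11, Lemma 2.4 and
Proposition 2.5]{DNS}. Let $c$ be a stationary ergodic field of conductances on $\Zd$,
$d\ge2$, whose positive edges form a supercritical Bernoulli bond percolation. Assume
that $c(e)$ and $\ind_{\{c(e)>0\}}/c(e)$ have finite moments of all orders. Let $V$ be
the walk from $0$ with jump rates $c(xy)$. Then, ${\mathbb P}_0$-almost surely, $V$
satisfies the functional CLT with a deterministic non-degenerate covariance matrix. Its
$(1,1)$ entry is the energy of the first harmonic coordinate, that is, the infimum in
\eqref{sigma}. Moreover, the environment seen from $V$ is stationary and ergodic under
${\mathbb P}_0$.

\begin{proof}[Proof of Theorem \ref{thm-perc}]
We first bound the strands. For $p=1$ they all have length one. For $p<1$, start with
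an open edge $xy$ and follow open edges from $y$, away from $x$. Reveal the edges at
each vertex on arrival, and stop at a vertex of degree other than two or on returning
to $x$. On arrival at a new vertex, the only incident edge known to be open is the one
just used. So this vertex is a leaf with conditional probability at least
$(1-p)^{2d}$, and the number of steps has a geometric tail. Consequently, the infinite
cluster almost surely satisfies the assumptions of Section \ref{sec-setting}, and
$\ell(e)$ has an exponential tail. By the Borel--Cantelli lemma, $L(R)=O(\log R)$ around
every vertex, almost surely.

Put $c=1$ on the open edges of finite clusters and $c=0$ on closed edges. The field $c$
is a translation-equivariant function of $\omega$, so it is stationary and ergodic. It
satisfies the moment conditions because $1\le c\le3\ell$ on the infinite cluster. Thus
the quoted result applies. By lattice symmetry, the covariance of $V$ is a multiple of
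$\mI$. The walk $W$ is $V$ time-changed by the inverse of
$t\mapsto\int_0^tm_{V_s}\,ds$, and by the ergodic theorem this integral is almost surely
asymptotic to $t\,{\mathbb E}_0[m_0]$. So $W$ satisfies the functional CLT with
covariance $\sigma^2\mI$. By translation invariance, it almost surely does so from
every vertex of the infinite cluster. Theorem \ref{thm-main} now gives the same limit
for NBW started at any branch vertex.

It remains to treat other starting points. Let $F$ be a bounded uniformly continuous
function on Skorokhod space. For a directed edge $e$, let $a_n(e)$ be the expectation
of $F$ for the rescaled NBW with first step $e$, minus its expectation for the limiting
Brownian motion. Deleting the first step moves the rescaled path by at most
$1/\sqrt n$. At a branch vertex $y$ we know that $\sum_{z\sim y}a_n(y,z)\to0$, and hence
\[
 a_n(x,y)=\frac1{m_y-1}\sum_{z\sim y,\ z\ne x}a_n(y,z)+o(1)
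 =-\frac{a_n(y,x)}{m_y-1}+o(1).
\]
Every directed edge leads deterministically, in finitely many steps, to an edge that
enters a branch vertex. So the finite number $a=\sup_e\limsup_n|a_n(e)|$ satisfies
$a\le a/2$. Thus $a=0$, and the limit theorem holds for every first step.

Finally, $\sigma^2_{\rm SRW}$ is given by \eqref{sigma} with $c\equiv1$. As all degrees
are at most $2d$, \eqref{r-def} gives $r\le1-1/d$, with equality on every edge when
$p=1$. This proves the comparison.
\end{proof}

\section{NBW on finite graphs}\label{sec-finite}
We state the comparison of mixing profiles in Section \ref{sec-fin-setting} and prove
it in Sections \ref{sec-matrix} and \ref{sec-asymp}. Section \ref{sec-regular}
specializes it to regular graphs.

\subsection{Setting}\label{sec-fin-setting}
Let $G$ be finite and connected, with all degrees at least three. Then $L\equiv1$, the
resistances are given by \eqref{r-simple}, and each $Q_x$ is the law of NBW with a
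uniform first step. Let $\pi$ be the distribution on vertices proportional to the
degrees, and let $\nu$ be the uniform distribution on directed edges. If $X_0$ has law
$\pi$, then every step $(X_i,X_{i+1})$ has law $\nu$.

Write $p_n$ for the law of $X_n$ started at $o$. As in \cite{FH}, we average two
consecutive times to allow for parity, and define
\[
 \delta_X(n)=\Big\|\frac{p_n+p_{n+1}}2-\pi\Big\|_{\rm TV},\qquad
 \delta_W(t)=\big\|P(W_t\in\cdot\,)-\pi\big\|_{\rm TV}.
\]

\begin{theorem}[Equality of mixing profiles]\label{thm-mix}
For every $\vep>0$ there is a constant $C$, depending only on $\vep$, such that for all
such graphs $G$, all vertices $o$, and all integers $n\ge1$ and $N\ge n+C\sqrt n$,
\begin{equation}\label{mix}
 \delta_X(N)\le\delta_W(n)+\vep,\qquad\delta_W(N)\le\delta_X(n)+\vep.
\end{equation}
\end{theorem}

In particular, along any sequence of such graphs with diverging mixing times,
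$\delta_X$ exhibits cutoff if and only if $\delta_W$ does, and the cutoff times are
asymptotically equal.

By Lemma \ref{lem-clock}, the coupled walks differ by a time shift of order $\sqrt n$.
This shift is random and depends on the trajectory. To remove it, we show that the
transition probabilities vary slowly in time. For $W$ this follows from the spectral
theorem. The transition matrix of NBW is not normal, so it needs a separate argument.

\subsection{The transition matrix}\label{sec-matrix}
Let $\mB$ be the transition matrix of the chain $(X_i,X_{i+1})$. It acts as a
contraction on the complex space $L^2(\nu)$.

\begin{lemma}[Smoothness in time]\label{lem-ritt}
For every $i\ge0$, the operator norm satisfies $\|\mB^i(\mI-\mB^2)\|\le34/(i+1)$.
\end{lemma}

We combine the factorization of $\mB$ used by Neal \cite{Nea} with the numerical-range
method developed for products of projections in \cite{BS,DD}. We rely on the theorem of
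Crouzeix and Palencia \cite{CP}: for every square matrix ${\bf A}$ and polynomial $F$,
\begin{equation}\label{CP}
 \|F({\bf A})\|\le(1+\sqrt2)\sup_{\|f\|=1}\big|F(\langle{\bf A}f,f\rangle)\big|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-ritt}]
We have $\mB=\mJ\mS$, where
\[
 \mJ f(x,y)=f(y,x),\qquad\mS f(y,x)=\frac1{m_y-1}\sum_{z\sim y,\ z\ne x}f(y,z).
\]
The matrix $\mS$ is self-adjoint, with eigenvalues $1$ and $-1/(m_y-1)$. So $\mS$ and
$\mS'=\mJ\mS\mJ$ are self-adjoint with spectrum in $[-1/2,1]$, and $\mB^2=\mS'\mS$. For
a unit vector $f$, put
\[
 z=\langle\mB^2f,f\rangle=\langle\mS f,\mS'f\rangle,\qquad
 a=\langle(\mI-\mS)f,f\rangle,\qquad a'=\langle(\mI-\mS')f,f\rangle.
\]
For $s\in[-1/2,1]$ we have $1-s^2\ge\frac12(1-s)$ and $(1-s)^2\le\frac32(1-s)$.
Therefore
\begin{align*}
 |z|&\le\tfrac12\big(\|\mS f\|^2+\|\mS'f\|^2\big)\le1-\tfrac14(a+a'),\\
 |1-z|&=\big|a+a'-\langle(\mI-\mS)f,(\mI-\mS')f\rangle\big|\le\tfrac74(a+a').
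\end{align*}
Hence $|z^j(1-z)|\le7|z|^j(1-|z|)\le7/(j+1)$. By \eqref{CP},
$\|\mB^{2j}(\mI-\mB^2)\|\le17/(j+1)$. Take $j=\lfloor i/2\rfloor$ and use
$\|\mB\|\le1$.
\end{proof}

\subsection{Convergence to equilibrium}\label{sec-asymp}
\begin{proof}[Proof of Theorem \ref{thm-mix}]
Fix an integer $k\ge1$ with $2^{-k}\le\vep/4$. Put $h=\lceil K\sqrt n\rceil$ and
$b=h+k+1$, and let $\Ecal$ be the event that $\big||\tW_t|-t\big|<h$ for all
$t\le n+b$. By Lemma \ref{lem-clock}, we can choose $K=K(\vep)$ such that
$P(\Ecal^c)\le\vep/4$. Put $w=N-n$. Since $b\le(K+k+2)\sqrt n$, we can choose
$C=C(\vep)$ such that $w\ge C\sqrt n$ implies
\begin{equation}\label{choice}
 w\ge2b,\qquad\frac{68b}w+\frac{5k}{\sqrt w}\le\frac\vep2.
\end{equation}
Fix a set $A$ of vertices of $G$.

\medskip\noindent\emph{The first inequality.}
Put $f(x,y)=\ind_A(x)$ and $f_i=\frac12\mB^i(\mI+\mB)f$. Then $0\le f_i\le1$ and
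$\nu(f_i)=\pi(A)$. Lemma \ref{lem-ritt} gives $\|f_{i+1}-f_i\|\le17/(i+1)$. So
$F=\max_{|i-w|\le b}f_i$ satisfies
\begin{equation}\label{F-bd}
 \nu(F)\le\pi(A)+\sum_{i=w-b}^{w+b-1}\|f_{i+1}-f_i\|\le\pi(A)+\frac{68b}w.
\end{equation}
Let $Z$ be the ray from $\tW_n$ to $\xi$. Given $\Fcal_n$, it is an NBW started at
$\tW_n$. The law of the directed edge $e=(\varphi(Z_k),\varphi(Z_{k+1}))$ arises from
that of $W_n$ through a Markov kernel that maps $\pi$ to $\nu$. It is therefore within
$\delta_W(n)$ of $\nu$ in total variation.

Let $\Ecal'$ be the event that $D\le k$ and $\big||\tW_n|-n\big|<h$. By \eqref{D-bd},
it has probability at least $1-\vep/2$. On $\Ecal'$, put $s=|\tW_n|-2D+k$. Then
$|s-n|\le b$, and $Z_{k+i}=\tX_{s+i}$ for all $i\ge0$. The event $\Ecal'$, and the
value of $s$ on it, are determined by $\Fcal_n$ and $Z_0,\dots,Z_{k+1}$. Given these
data, $(\varphi(Z_{k+i}))_{i\ge0}$ is an NBW with first step $e$. Hence
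\begin{align*}
 \tfrac12\big(p_N(A)+p_{N+1}(A)\big)
 &\le E\big[f_{N-s}(e);\Ecal'\big]+\vep/2\\
 &\le E[F(e)]+\vep/2\le\nu(F)+\delta_W(n)+\vep/2.
\end{align*}
By \eqref{choice} and \eqref{F-bd}, this is at most $\pi(A)+\delta_W(n)+\vep$.

\medskip\noindent\emph{The second inequality.}
For vertices $v,v'$ of $G$, put $u_t(v)=P_v(W_t\in A)$ and
\[
 \Delta(v,v')=|u_w(v)-u_w(v')|+\sup_{|t-w|\le b}|u_t(v')-u_w(v')|.
\]
The generator ${\mathcal L}$ of $W$ is self-adjoint and non-positive on $L^2(\pi)$. By
the spectral theorem, $\|\partial_tu_t\|_{L^2(\pi)}\le1/t$ and, since $c\ge1$,
\[
 \sum_{(v,v')}\nu(v,v')\big(u_w(v)-u_w(v')\big)^2
 \le2\langle u_w,-{\mathcal L}u_w\rangle_\pi\le\frac1w.
\]
For NBW started from $\pi$, the triangle and Cauchy--Schwarz inequalities now give
\begin{equation}\label{Delta}
 E_\pi[\Delta(X_0,X_k)]\le\frac k{\sqrt w}+\frac{4b}w.
\end{equation}

Let $j$ be uniform on $\{n,n+1\}$ and independent of $\tW$, and let $\mu$ be the law of
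$X_j$. Put $\alpha=\min\{1,\pi/\mu\}$, with $\alpha=1$ where $\mu=0$. Then
$\alpha\mu\le\pi$ and $\mu(1-\alpha)=\delta_X(n)$. Let $H$ be the first time that
$|\tW_t|=j+k$. Let $\tilde x$ be the ancestor of $\tW_H$ at level $j$, and put
$x=\varphi(\tilde x)$. On $\Ecal$ we have $|H-n|\le b$. Whenever $|H-n|\le b$,
\[
 u_{N-H}(W_H)\le(1-\alpha+\alpha u_w)(x)+\alpha(x)\Delta(x,W_H).
\]
So the strong Markov property at $H$ yields
\begin{equation}\label{split}
 P(W_N\in A)\le E\big[(1-\alpha+\alpha u_w)(x)\big]
 +E\big[\alpha(x)\Delta(x,W_H)\big]+\vep/4.
\end{equation}
By \eqref{D-bd} at time $H$, we have $\tilde x=\tX_j$ with probability at least
$1-2^{-k}$. The function $1-\alpha+\alpha u_w$ takes values in $[0,1]$, and
$\pi(u_w)=\pi(A)$. Hence the first term in \eqref{split} is at most
$\delta_X(n)+\pi(A)+\vep/4$.

For the second term, apply \eqref{dom} to single vertices. This shows that, given $j$,
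the law of $\tW_H$ is at most three times the law of $\tX_{j+k}$. Moreover, given $j$
and $X_0,\dots,X_j$, the law of the next $k$ steps of $X$ is at most
$m_{X_j}/(m_{X_j}-1)\le3/2$ times that of an NBW started afresh at $X_j$. Using
$\alpha\mu\le\pi$, \eqref{Delta} and \eqref{choice}, we obtain
\[
 E\big[\alpha(x)\Delta(x,W_H)\big]\le3E\big[\alpha(X_j)\Delta(X_j,X_{j+k})\big]
 \le\tfrac92E_\pi[\Delta(X_0,X_k)]\le\vep/2.
\]
Thus $P(W_N\in A)\le\pi(A)+\delta_X(n)+\vep$. Since $A$ was arbitrary, both
inequalities in \eqref{mix} follow.
\end{proof}

\subsection{NBW on regular graphs and the hypercube}\label{sec-regular}
On an $m$-regular graph, $\delta_W(t)=\delta_{\rm SRW}(tm/(m-2))$, where
$\delta_{\rm SRW}$ refers to continuous-time SRW of rate one. By Theorem
\ref{thm-mix}, the mixing profile of NBW is therefore that of SRW, accelerated by
exactly the factor $m/(m-2)$, up to a square-root shift in time. No assumption on
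expansion, girth or transitivity is needed.

\paragraph{The hypercube.}
On $\{0,1\}^m$, Diaconis, Graham and Morrison \cite{DGM} show that
$\delta_{\rm SRW}(\frac14m\log m+sm)\to{\rm erf}(e^{-2s}/\sqrt8)$ for every real $s$.
At these times, both the shift in Theorem \ref{thm-mix} and the factor $m/(m-2)$ change
the time by $o(m)$. As the limit is continuous in $s$,
\[
 \lim_{m\to\infty}\delta_X\big(\lfloor\tfrac14m\log m+sm\rfloor\big)
 ={\rm erf}\big(e^{-2s}/\sqrt8\big).
\]
This complements the estimates in \cite{FH}, which concern the uniform mixing time.
Theorem \ref{thm-mix} does not address that stronger notion.

\paragraph{Sharpness of the shift.}
On a random $3$-regular graph with $v$ vertices, for each $\vep>0$, with high
probability $\delta_X(n)\le\vep$ at a time $n=\log_2v+O(1)$ \cite{LS}. On the other
hand, $|\tW_t|$ is a reflected biased walk of speed one, and obeys a non-degenerate
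CLT. At any time $N=n+o(\sqrt n)$, with probability tending to $1/2$, we therefore have
$|\tW_N|\le\log_2v-n^{1/4}$. On this event $W_N$ lies in a ball containing $o(v)$
vertices. So $\delta_W(N)\ge1/2-o(1)$, and the shift $C\sqrt n$ in Theorem
\ref{thm-mix} cannot be replaced by $o(\sqrt n)$.

{\small
\begin{thebibliography}{99}

\bibitem{ABLS}
N.~Alon, I.~Benjamini, E.~Lubetzky, and S.~Sodin.
Non-backtracking random walks mix faster.
{\em Commun. Contemp. Math.}, {\bf 9}:585--603, (2007).

\bibitem{Ana}
N.~Anantharaman.
Some relations between the spectra of simple and non-backtracking random walks.
arXiv:1703.03852, (2017).

\bibitem{BS}
C.~Badea and D.~Seifert.
Ritt operators and convergence in the method of alternating projections.
{\em J. Approx. Theory}, {\bf 205}:133--148, (2016).

\bibitem{BLP}
A.~Ben-Hamou, E.~Lubetzky, and Y.~Peres.
Comparing mixing times on sparse random graphs.
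{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, {\bf 55}:1116--1130, (2019).

\bibitem{BB}
N.~Berger and M.~Biskup.
Quenched invariance principle for simple random walk on percolation clusters.
{\em Probab. Theory Related Fields}, {\bf 137}:83--120, (2007).

\bibitem{CP}
M.~Crouzeix and C.~Palencia.
The numerical range is a $(1+\sqrt2)$-spectral set.
{\em SIAM J. Matrix Anal. Appl.}, {\bf 38}:649--655, (2017).

\bibitem{DD}
B.~Delyon and F.~Delyon.
Generalization of von Neumann's spectral sets and integral representation of operators.
{\em Bull. Soc. Math. France}, {\bf 127}:25--41, (1999).

\bibitem{DNS}
J.-D.~Deuschel, T.~A.~Nguyen, and M.~Slowik.
Quenched invariance principles for the random conductance model on a random graph with
degenerate ergodic weights.
{\em Probab. Theory Related Fields}, {\bf 170}:363--386, (2018).
Numbering as in arXiv:1602.08428.

\bibitem{DGM}
P.~Diaconis, R.~L.~Graham, and J.~A.~Morrison.
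Asymptotic analysis of a random walk on a hypercube with many dimensions.
{\em Random Structures Algorithms}, {\bf 1}:51--72, (1990).

\bibitem{FH}
R.~Fitzner and R.~van~der Hofstad.
Non-backtracking random walk.
{\em J. Stat. Phys.}, {\bf 150}:264--284, (2013). arXiv:1212.6390.

\bibitem{Her}
J.~Hermon.
Reversibility of the non-backtracking random walk.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, {\bf 55}:2295--2319, (2019).
Numbering as in arXiv:1707.01601.

\bibitem{JM}
P.~Jung and G.~Markowsky.
Remarks on the recurrence and transience of non-backtracking random walks.
arXiv:1905.07863, (2019).

\bibitem{Kem}
M.~Kempton.
Non-backtracking random walks and a weighted Ihara's theorem.
arXiv:1603.05553, (2016).

\bibitem{LP}
E.~Lubetzky and Y.~Peres.
Cutoff on all Ramanujan graphs.
{\em Geom. Funct. Anal.}, {\bf 26}:1190--1216, (2016).

\bibitem{LS}
E.~Lubetzky and A.~Sly.
Cutoff phenomena for random walks on random regular graphs.
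{\em Duke Math. J.}, {\bf 153}:475--510, (2010).

\bibitem{LyP}
R.~Lyons and Y.~Peres.
{\em Probability on Trees and Networks}.
Cambridge University Press, (2016).

\bibitem{MP}
P.~Mathieu and A.~Piatnitski.
Quenched invariance principles for random walks on percolation clusters.
{\em Proc. R. Soc. A}, {\bf 463}:2287--2307, (2007).

\bibitem{Nea}
R.~M.~Neal.
Improving asymptotic variance of MCMC estimators: non-reversible chains are better.
arXiv:math/0407281, (2004).

\bibitem{OW}
R.~Ortner and W.~Woess.
Non-backtracking random walks and cogrowth of graphs.
{\em Canad. J. Math.}, {\bf 59}:828--844, (2007).

\bibitem{SS}
V.~Sidoravicius and A.-S.~Sznitman.
Quenched invariance principles for walks on clusters of percolation or among random
conductances.
{\em Probab. Theory Related Fields}, {\bf 129}:219--244, (2004).

\end{thebibliography}
}
\end{document}
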